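\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fitt}{Fitt}
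\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\codim}{codim}

\title[Solvability of polynomial systems in two variables]{Equations for the solvability of polynomial systems in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the resultant ideal of $n$ polynomials in two variables, two of them monic and the others of large enough degree. It is generated by the maximal minors of the Macaulay matrix, and we compute all its Betti numbers. For ternary forms of any degrees, we deduce that the minors of this matrix define the reduced locus of systems with at least $r$ solutions, wherever the solution scheme is finite and imposes independent conditions. In characteristic zero, the maximal minors generate the resultant ideal of $n$ ternary forms of degree $d\ge2$ at every system without a common factor if and only if $(n-2)\binom{d-1}{2}\le d^2-2$.
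\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be an algebraically closed field of any characteristic, and let $n\ge 3$. We study a system
\begin{equation}\label{eq:system}
f_i(x,y):=\sum_{u+v\le d_i}a_{i,u,v}\,x^uy^v=0,\qquad 1\le i\le n,
\end{equation}
of polynomials of positive degrees $d_i$ in two variables. As there are more equations than unknowns, we may ask: \emph{which relations hold among the coefficients when the system has a solution?}

These relations form a prime ideal, obtained by eliminating $x$ and $y$, and known as the \emph{resultant ideal}~\cite{Jo}. We consider it in two settings.
\begin{enumerate}
\item[(i)] In the \emph{monic} setting, the leading forms of $f_1$ and $f_2$ are fixed to be $x^{d_1}$ and $y^{d_2}$, and all other coefficients are indeterminates. The ideal vanishes exactly at the systems with a solution in $\AA^2$.
\item[(ii)] In the \emph{homogeneous} setting, all coefficients are indeterminates. The ideal vanishes exactly when the associated ternary forms have a common zero in~$\PP^2$.
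\end{enumerate}

For polynomials in one variable the question goes back to Sylvester. It was answered for any number of polynomials of equal degree by Conner, Micha{\l}ek, Schindler and Szendr\H{o}i~\cite{CMSS}. They showed that the resultant ideal is generated by the maximal minors of a sequence of Sylvester-type matrices, and that a single matrix suffices when one polynomial is monic. They also asked about minimal generators. Derksen and Pevzner~\cite{DP} met the monic problem in modular invariant theory, and found the Betti numbers when the monic polynomial is quadratic.

Much less is known in $m\ge2$ variables. For $m+1$ equations the ideal is generated by Macaulay's resultant~\cite{Ma}. For more equations there are several classical \emph{resultant systems}, which define the correct set. One consists of the maximal minors of the Macaulay matrix, which represents the map $(q_i)\mapsto\sum q_if_i$ in a large degree. The recent paper~\cite{DTZ} surveys such systems and constructs small ones. To our knowledge, generators of the ideal itself have not been described for any family of nonlinear systems of unbounded degrees with $m\ge2$ and $n>m+1$.

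The same issue is familiar for finite maps, where it asks whether the Fitting ideal of the direct image of the structure sheaf equals its annihilator. This holds for maps of smooth varieties that are birational onto a hypersurface \cite[Prop.~3.4]{KLU}. In higher codimension it can fail, as Mond and Pellikaan~\cite{MP} observed.

We prove the following results.
\begin{enumerate}
\item[(a)] In the monic setting, with $d_i\ge d_1+d_2-2$ for $i\ge3$, the maximal minors of the Macaulay matrix generate the resultant ideal. It has $(n-2)^{d_1d_2}$ minimal generators, and all its Betti numbers are given by a product formula (Theorem~\ref{thm:main}).
\item[(b)] In the homogeneous setting, with arbitrary degrees, the minors of each size generate a radical ideal at every system whose solution scheme is finite and imposes independent conditions. This remains true in any number of variables, at systems whose Jacobian matrix has corank at most two at each solution (Theorem~\ref{thm:forms}).
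\item[(c)] For families of systems that are not generic, a bound on the codimensions of the multiple-point loci already forces the Fitting ideal to equal the annihilator (Theorem~\ref{thm:criterion}).
\item[(d)] For $n$ ternary forms of degree $d\ge2$ in characteristic zero, the maximal minors generate the resultant ideal at \emph{every} system without a common factor if and only if $(n-2)\binom{d-1}{2}\le d^2-2$ (Theorem~\ref{thm:ternary}). This includes four forms of any degree.
\end{enumerate}
We do not obtain global generators in the homogeneous setting. By (d), equations of a new kind are needed there in general.

The proof does not use Gr\"obner bases. In Section~\ref{sec:dim} we let the complete intersection $V(f_1,f_2)$ move in the Hilbert scheme of the plane, and estimate the dimensions of its families of subschemes. In Section~\ref{sec:main} we assemble these families into a complex that performs inclusion--exclusion on the solutions. The estimates make this complex so short that it must be exact in low degrees, and this yields~(a). Section~\ref{sec:forms} contains (b)--(d), and Section~\ref{sec:final} explains a link with the $n!$ theorem.

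Several ideas come from earlier work. Alternating sequences of multiple-point spaces were used for constant sheaves by Goryunov and Mond~\cite{GM}. A sequence of modules of the same shape was conjectured for Kalman varieties by Sam~\cite{Sa} and established by Huang~\cite{Hu}, using the geometric technique of~\cite{We}. Our induction, which isolates the subschemes supported at one point, follows Haiman~\cite{Ha1}. Our way of extending morphisms is that of perverse coherent sheaves~\cite{AB}.

We take for granted Fitting ideals and depth, as in~\cite{Ei}, and derived categories and duality, as in~\cite{RD}.

\section{Incidence varieties and their dimensions}\label{sec:dim}
The first two equations of a monic system define a complete intersection of length $N=d_1d_2$. The other $c=n-2$ equations matter only through their restrictions to it. We set up the universal version of this situation, for any $N,c\ge1$.

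The Hilbert scheme $\Hilb^N(\AA^2)$ is smooth and irreducible of dimension $2N$~\cite{Fo}. The subschemes supported at a fixed point form an irreducible variety of dimension $N-1$; see~\cite{Br} over $\mathbb C$ and~\cite{Pr} in any characteristic. In this variety the \emph{curvilinear} subschemes, those of embedding dimension at most one, form a dense open subset.

Let $H_N\subset\Hilb^N(\AA^2)$ be the open set of local complete intersections. A \emph{chart} is an \'etale map $\Spec S\to H_N$, where $S$ is a domain over which the coordinate ring $E$ of the universal subscheme is free. On a chart put
\[
R=\Sym_S\big((E^\vee)^{c}\big),\qquad B=(E\otimes_SR)/(g_1,\dots,g_c),\qquad I=\ker(R\to B),
\]
where $g_1,\dots,g_c\in E\otimes_SR$ are the generic elements of $E$. We grade $R$ with $S$ in degree zero, and write $[\,\cdot\,]_k$ for the part of degree $k$.

For $0\le j\le N$, let $\pi_j\colon G_j\to\Spec S$ be the projective scheme of length $j$ subschemes of the fibres of $\Spec E$. It carries a sequence of vector bundles
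\[0\to\cJ\to E\otimes\cO_{G_j}\to\cT\to0,\]
with $\cT$ of rank $j$. Let $Y_j\subset G_j\times_S\Spec R$ be the locus where all $g_i$ map to zero in $\cT$. It is the total space of $\cJ^{c}$, and the projection $p_j\colon Y_j\to\Spec R$ is proper.

For a prime $s$ of $S$, let $Z_s$ be the geometric fibre of $\Spec E$, and put $e(s)=\max_j\dim\pi_j^{-1}(s)$. Let $U\subset\Spec S$ be the open set where $Z_s$ has at least $N-1$ distinct points. The \emph{punctual locus} is the closed set where $Z_s$ has only one point.

\begin{prop}\label{prop:dim}
\begin{enumerate}
\item $G_j$ is smooth of pure dimension $2N$. Hence $Y_j$ is smooth of pure dimension $\dim R-jc$.
\item For $0<j<N$, the fibres of $\pi_j$ have dimension less than $\min(j,N-j)$.
\item If $s$ is in the punctual locus, then $\hgt s\ge N-1$. If $s\notin U$, then $\hgt s\ge 2e(s)+2$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), we show that $G_j\to\Hilb^j(\AA^2)$ is smooth. Let $Z'\subset Z$ be a point of $G_j$ over an Artinian local ring, and suppose that $Z'$ is lifted to an extension of this ring. Near each of its points, $Z$ is defined by two elements of the ideal of $Z'$. Lift them to the ideal of the lift of $Z'$. They form a regular sequence on the closed fibre, so they define a flat lift of $Z$, as required. The relative tangent space is $\Hom(I_Z,I_{Z'}/I_Z)\cong(I_{Z'}/I_Z)^2$, of dimension $2(N-j)$.

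For (2), write $Z_s$ as a disjoint union of local schemes $Z_P$ of lengths $N_P$. The geometric fibre of $\pi_j$ is the union of the products $\prod_P\Hilb^{j_P}(Z_P)$ with $\sum j_P=j$. If $j_P>0$, the factor at $P$ has dimension at most $j_P-1$. Since $Z_P$ is Gorenstein, taking annihilators of ideals gives an isomorphism $\Hilb^{j_P}(Z_P)\cong\Hilb^{N_P-j_P}(Z_P)$. So if $j_P<N_P$, the factor also has dimension at most $N_P-j_P-1$. Summing over $P$ gives (2).

For (3), let $b$ be the number of $Z_P$ that are not curvilinear. A curvilinear $Z_P$ moves in a family of dimension $N_P+1$, and any other in a family of dimension at most $N_P$. Therefore
\[\hgt s\ \ge \sum_{P\text{ curvilinear}}(N_P-1)+\sum_{P\text{ not curvilinear}}N_P,\]
which proves the first claim. A curvilinear $Z_P$ has only one subscheme of each length. Any other contributes at most $N_P/2-1$ to $e(s)$. Thus $\hgt s-2e(s)$ is at least $2b+\sum_{P\text{ curvilinear}}(N_P-1)$, which is at least $2$ for $s\notin U$.
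\end{proof}

Complexes are indexed cohomologically. A perfect complex over $S$ has \emph{amplitude in} $[a,b]$ if its derived fibre at every prime has cohomology only in these degrees. It is then locally represented by free modules in these degrees.

\begin{corollary}\label{cor:amp}
If $\cV$ is a vector bundle on $G_j$ and $0<j<N$, then $\RR\pi_{j*}\cV[-j]$ has amplitude in $[1,N-1]$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:dim}(1) and duality, the dual of $\RR\pi_{j*}\cV$ is $\RR\pi_{j*}(\cV^\vee\otimes\omega_{\pi_j})$, where $\omega_{\pi_j}$ is a line bundle. By (2), neither complex has cohomology above degree $\min(j,N-j)-1$. So $\RR\pi_{j*}\cV$ has amplitude in $[1-j,N-j-1]$.
\end{proof}

We will use two further tools. The first is the \emph{acyclicity lemma}~\cite{PS}. Let $0\to L_a\to\dots\to L_0$ be a complex of finite free modules over a Noetherian local ring of depth at least $a$. If its homology at $L_1,\dots,L_a$ has finite length, then this homology vanishes. If moreover the depth exceeds $a$, then the cokernel has no nonzero submodule of finite length, by the Auslander--Buchsbaum formula.

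The second is a product structure. For $N=N'+N''$ with $N',N''>0$, the union of disjoint subschemes defines an \'etale map from an open subset of $H_{N'}\times H_{N''}$ to $H_N$. We call a chart \emph{split} if it is obtained in this way from an open subset of a product of two charts. On a split chart, suppressing base changes, we have
\[R=R'\otimes_KR'',\qquad B=B'\times B'',\qquad Y_j=\coprod_{j'+j''=j}Y'_{j'}\times Y''_{j''},\qquad \cT=\cT'\oplus\cT''.\]
The split charts cover all subschemes with more than one point. So outside the punctual locus, an \'etale-local statement can be checked on split charts.

\section{Multiplication matrices and the main result}\label{sec:main}
Consider the system~\eqref{eq:system} in the monic setting. Let $K[a]$ be its ring of coefficients and $I_{\mathbf d}\subset K[a]$ its resultant ideal. This ideal is homogeneous for the positive grading in which $a_{i,u,v}$ has degree $d_i-u-v$ for $i\le2$ and $d_i+1-u-v$ for $i\ge3$. So it has a minimal free resolution.

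The algebra $K[a][x,y]/(f_1,f_2)$ is free over $K[a]$, with basis $x^uy^v$ for $u<d_1$ and $v<d_2$. Let $M(f_i)$ be the matrix of multiplication by $f_i$ in this basis, and form the $N\times cN$ matrix
\[M=\big[\,M(f_3)\ \big|\ M(f_4)\ \big|\ \cdots\ \big|\ M(f_n)\,\big],\qquad N=d_1d_2,\quad c=n-2.\]
Its cokernel is $K[a][x,y]/(f_1,\dots,f_n)$, so its maximal minors lie in $I_{\mathbf d}$. We can now state the main result.

\begin{theorem}\label{thm:main}
Assume that $d_i\ge d_1+d_2-2$ for $i\ge3$. Then $I_{\mathbf d}$ is generated by the maximal minors of $M$. Its Betti numbers $\beta_i$ are given by
\begin{equation}\label{eq:betti}
\sum_{i\ge0}\beta_it^i=\left(\frac{(1+t)^c-1}{t}\right)^{N},
\end{equation}
and its minimal $i$-th syzygies have degree $N+i$ in the coefficients of $f_3,\dots,f_n$. In particular, $I_{\mathbf d}$ has $c^N$ minimal generators, and $K[a]/I_{\mathbf d}$ has projective dimension $N(c-1)+1$.
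\end{theorem}

\begin{remark}
The Macaulay matrix has the same ideal of maximal minors as $M$, by Lemma~\ref{lem:macaulay} below. For $d_2=1$ the variable $y$ disappears, and we are left with the univariate monic problem of \cite[Prop.~16]{CMSS} and~\cite{DP}.

Formula~\eqref{eq:betti} has a simple source. Over the geometric generic point of a chart, $Z_s$ consists of $N$ distinct points $P$. The values $g_i(P)$ are independent variables, and $B=\prod_PR/I_P$ with $I_P=(g_1(P),\dots,g_c(P))$. There $I=\bigcap I_P=\prod I_P=\Fitt_0(B)$. Its minimal resolution is the tensor product of the Koszul resolutions of the $I_P$, whose ranks are given by~\eqref{eq:betti}. We have to show that nothing is lost when the points collide.
\end{remark}

Until the proof of the theorem we work on a chart. Define perfect complexes of graded $R$-modules
\[\cB_j=\RR p_{j*}(\det\cT),\qquad 0\le j\le N.\]
Thus $\cB_0=R$ and $\cB_1=B$, while $\cB_N=\det E$ lies in degree zero. The description of $Y_j$ as a vector bundle, and its Koszul resolution on $G_j\times_S\Spec R$, give respectively
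\begin{align}
[\cB_j]_k&=\RR\pi_{j*}\big(\det\cT\otimes\Sym^k((\cJ^\vee)^c)\big),\label{eq:sym}\\
[\cB_j\Lot_RS]_k&=\RR\pi_{j*}\big(\det\cT\otimes\Lambda^k((\cT^\vee)^c)\big)[k].\label{eq:wedge}
\end{align}
The surjection $p_j^*B\to\cT$ induces a map $\Lambda_R^jB\to\cB_j$.

\begin{lemma}\label{lem:U}
Over $U$, the map $\Lambda^j_RB\to\cB_j$ is an isomorphism.
\end{lemma}
\begin{proof}
On a split chart, this map is a direct sum of tensor products of the corresponding maps for the two factors. So we may assume $N\le2$. The cases $j=0,1$ are clear. For $j=N$, the module $\Lambda^NB$ is $\det E\otimes R$ modulo the entries of the multiplication matrices of the $g_i$, and these entries span $[R]_1$.
\end{proof}

Over $U$, the $\cB_j$ therefore form a complex of modules with differential $\partial=1\wedge(-)$. We extend it to the whole chart. By an \emph{alternating complex} we mean a bounded complex $\cC$ of finite graded projective $R$-modules, together with a termwise split filtration by subcomplexes
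\[\cC=W^0\supset W^1\supset\dots\supset W^{N+1}=0\]
and isomorphisms $W^j/W^{j+1}\cong\cB_j[-j]$ in the derived category, such that the connecting morphisms $\cB_j\to\cB_{j+1}$ restrict to $\partial$ over $U$.

\begin{prop}\label{prop:glue}
An alternating complex exists. It is unique up to an isomorphism in the derived category that respects the morphism $\cB_N[-N]\to\cC$.
\end{prop}
\begin{proof}
Let $\cQ$ be a bounded complex of finite graded projective $R$-modules such that
\begin{equation}\label{eq:small}
H^q(\cQ)_s=0\quad\text{for all primes $s$ of $S$ and all }q>e(s).
\end{equation}
We claim that the restriction $\Hom(\cQ,\cB_j)\to\Hom(\cQ|_U,\cB_j|_U)$ of morphisms in the derived category is bijective. By adjunction, it is the degree zero part of the restriction of $\Hom(p_j^*\cQ,\det\cT)$ from $Y_j$ to the preimage of $U$. As $Y_j$ is smooth, we may compute it with the Cousin complex of $\det\cT$. This injective resolution has, in degree $i$, one indecomposable summand for each point of codimension $i$. Restriction deletes the summands of the points $\eta$ lying over primes $s\notin U$. Such a point has codimension at least $\hgt s-e(s)$, and $p_j^*\cQ$ has no cohomology at $\eta$ above degree $e(s)$. So $\eta$ contributes cohomology only in degrees at least $\hgt s-2e(s)\ge2$, by Proposition~\ref{prop:dim}(3). The claim follows.

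Now put $\cQ_j=(\cC/W^{j+1})[j]$. Constructing $\cC$ amounts to forming successive cones
\[\cQ_j\xrightarrow{\ \alpha_j\ }\cB_{j+1}\xrightarrow{\ \iota_{j+1}\ }\cQ_{j+1}\longrightarrow\cQ_j[1],\]
starting from $\cQ_0=R$ and $\iota_0=\mathrm{id}$, in such a way that $\alpha_j\iota_j=\partial$ over $U$. Suppose that $\cQ_j$ has been constructed. It is an iterated extension of the $\cB_i[j-i]$ with $i\le j$, so it satisfies~\eqref{eq:small} by~\eqref{eq:sym}. Over $U$ it has no cohomology in positive degrees, and $\iota_j$ identifies its $H^0$ with $\Lambda^jB/\partial\Lambda^{j-1}B$. Since $\partial^2=0$, there is exactly one suitable $\alpha_j$ over $U$. By the claim it extends uniquely. This gives both existence and uniqueness, by induction on $j$.
\end{proof}

By uniqueness, $\cC$ commutes with \'etale maps of charts. On a split chart,
\begin{equation}\label{eq:product}
\cC\cong\cC'\otimes_K\cC''.
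\end{equation}
Indeed, the right side with its product filtration is an alternating complex, because the unit of $B'\times B''$ is the sum of the two units. Note also that the connecting morphism $R\to B$ is the structure map everywhere, by the claim in the last proof.

We apply Corollary~\ref{cor:amp} to \eqref{eq:sym} and \eqref{eq:wedge}. The terms $j=0$ and $j=N$ are explicit, and we obtain three estimates.
\begin{enumerate}
\item[(A1)] $[W^1]_k$ has amplitude in $[1,N]$, and $[\cC]_k$ has amplitude in $[0,N]$.
\item[(A2)] $[\cC/W^j]_k$ has amplitude in $[0,N-1]$ for $j\le N$. So does $[\cC]_k$ if $k>0$.
\item[(A3)] $[\cC\otimes_RS]_k$ has amplitude in $[-k,N-k]$, and $[(\cC/W^N)\otimes_RS]_k$ has amplitude in $[-k,N-k-1]$.
\end{enumerate}
The next statement is the central step.

\begin{prop}\label{prop:exact}
The complex $[\cC]_k$ is exact for $k<N$.
\end{prop}
\begin{proof}
We use induction on $N$, and then on $k$. By~\eqref{eq:product}, the cohomology of $[\cC]_k$ is supported in the punctual locus, where all primes have height at least $N-1$. We show that $[\cC]_k$ has amplitude in $[1,N-1]$ or in $[0,N-2]$. For $N=1$ this is the assertion. For $N>1$, the acyclicity lemma at a minimal prime of the support then shows that the support is empty.

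Let $\kappa$ be a residue field of $S$, and put $\bar E=E\otimes\kappa$. The complex $[W^2]_k$ has amplitude in $[1,N]$, so $H^0([\cC]_k\otimes\kappa)$ embeds in the kernel of
\begin{equation}\label{eq:unit}
[R]_k\otimes\kappa\to[B]_k\otimes\kappa.
\end{equation}

Let $k=0$. Then~\eqref{eq:unit} is the injection $\kappa\to\bar E$. At the other end, (A2) shows that $H^N([\cC]_0\otimes\kappa)$ is a quotient of the cokernel of $[\cB_{N-1}]_0\otimes\kappa\to\det\bar E$. The composite $\Lambda^{N-1}E\to[\cB_{N-1}]_0\to\det E$ equals $1\wedge(-)$ over $U$, hence everywhere, so it is surjective. The amplitude therefore lies in $[1,N-1]$.

Let $k=1$, so that $N\ge2$. Then~\eqref{eq:unit} is the sum of $c$ copies of the map
\[\bar E^\vee\to\End_\kappa(\bar E)/\bar E,\qquad \varphi\mapsto\big(b\mapsto\varphi(b)\cdot1\big),\]
where $\bar E$ is embedded by multiplication operators. If $b\mapsto\varphi(b)\cdot1$ is a multiplication operator, it is multiplication by the scalar $\varphi(1)$. Its rank is less than $N$, so it is zero. Thus~\eqref{eq:unit} is injective, and by (A2) the amplitude lies in $[1,N-1]$.

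Let $k\ge2$. The Koszul resolution of $S$ over $R$ exhibits $[\cC\otimes_RS]_k$ as an iterated extension of the complexes $([\cC]_{k-i}\otimes\Lambda^i[R]_1)[i]$. Those with $i>0$ are exact by induction, so $[\cC]_k\cong[\cC\otimes_RS]_k$. By (A1) and (A3), the amplitude lies in $[0,N-k]\subset[0,N-2]$.
\end{proof}

\begin{prop}\label{prop:flat}
We have $\cC\cong I$ and $W^1[1]\cong R/I$. The module $R/I$ is flat over $S$. Each $\Tor_i^R(I,S)$ is a projective $S$-module of rank $\beta_i$, as in~\eqref{eq:betti}, and lies in degree $N+i$.
\end{prop}
\begin{proof}
Localise $S$ at a prime with residue field $\kappa$, and replace $\cC$ by a minimal complex $L$ of graded free $R$-modules. The generators of $L^q$ of degree $k$ correspond to a basis of $H^q([\cC\otimes_R\kappa]_k)$. This space vanishes for $k<N$, by Proposition~\ref{prop:exact} and the Koszul resolution used above. It vanishes for $q>N-k$ by (A3). Hence all generators satisfy
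\begin{equation}\label{eq:range}
N\le k\le N-q.
\end{equation}
In particular $L^q=0$ for $q>0$. Together with (A1), this shows that each $[\cC]_k$ has amplitude in $[0,0]$. So $L$ resolves the $S$-flat module $H^0(\cC)$.

The complex $W^j$ has no cohomology below degree $j$. It follows that $H^0(\cC)=\ker(R\to B)=I$, and then that $W^1[1]\cong R/I$. By (A1), the module $R/I$ is flat over~$S$.

Finally, $L\otimes_S\kappa$ is a minimal free resolution over the polynomial ring $R\otimes_S\kappa$. The lowest degree of a generator increases at each step of such a resolution. With~\eqref{eq:range}, this forces all generators of $L^{-i}$ to have degree $N+i$. Thus $L\otimes_RS$ has zero differential. The ranks can be read off at the geometric generic point.
\end{proof}

\begin{prop}\label{prop:minors}
We have $I=\Fitt_0(B)$.
\end{prop}
\begin{proof}
The ideal $I$ is generated by $[I]_N$, which is projective of rank $c^N$. The fibres of $E$ are Gorenstein, so after shrinking the chart we may fix an $E$-linear isomorphism $E^\vee\cong E$. We also trivialise $\det E$. There are then two maps
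\[\mu,\psi\colon\Lambda^N(E^c)\to[I]_N.\]
The map $\mu$ takes the maximal minors of $(g_1,\dots,g_c)\colon E^c\otimes R\to E\otimes R$. The map $\psi$ is obtained from $\cB_N[-N]\to\cC$ by applying $H^0([-\Lot_RS]_N)$ and using~\eqref{eq:wedge}. By the second part of (A3), $\psi$ is surjective. We must show that $\mu$ is surjective.

Over the geometric generic point, $E$ is a sum of lines $E_P$, and
\[\Lambda^N(E^c)=\bigoplus_{\sum k_P=N}\ \bigotimes_P\Lambda^{k_P}(E_P^c).\]
The map $\mu$ kills each summand with some $k_P=0$, since the corresponding minors have a zero row. The map $\psi$ kills these summands too. Indeed, by Proposition~\ref{prop:glue} and~\eqref{eq:product}, the morphism $\cB_N[-N]\to\cC$ is there the tensor product of the $N$ morphisms for single points, and the complex of a single point is exact in degree zero. The one remaining summand has dimension $c^N$, so $\psi$ is injective on it. As $[I]_N$ is torsion-free, we conclude that $\ker\psi\subset\ker\mu$. Hence $\mu=\theta\psi$ for an endomorphism $\theta$ of $[I]_N$, and $\mu$ fails to be surjective exactly where $\det\theta$ vanishes.

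The complement of $U$ has codimension at least two. So it suffices to check that, at a closed point of $U$, the minors span a space of dimension $c^N$. There $E$ is a product of copies of $K$ and at most one copy of $K[\epsilon]/(\epsilon^2)$. The ideal of minors is the product of the ideals for these factors, which involve disjoint sets of variables. A factor $K$ gives $c$ variables. For the factor $K[\epsilon]/(\epsilon^2)$, write $g_i=u_i+v_i\epsilon$. The minors are the $u_iu_j$ and the $u_iv_j-u_jv_i$, which span a space of dimension $\binom{c+1}2+\binom c2=c^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S_0$ be the ring of coefficients of $f_1$ and $f_2$. Put $E_0=S_0[x,y]/(f_1,f_2)$ and $R_0=\Sym_{S_0}((E_0^\vee)^c)$. By the hypothesis on degrees, every basis monomial of $E_0$ occurs in each of $f_3,\dots,f_n$. Replacing the coefficients of these monomials by the coefficients of the remainders modulo $(f_1,f_2)$ is a triangular change of variables. It exhibits $K[a]$ as a polynomial ring over $R_0$, with $M$ defined over $R_0$.

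The algebra $E_0$ defines a map $\Spec S_0\to H_N$, which locally factors through a chart. Let $J\subset K[a]$ be the ideal of maximal minors of $M$. Fitting ideals commute with base change. So Propositions~\ref{prop:flat} and~\ref{prop:minors} show that $K[a]/J$ is flat over $S_0$, and that $\Tor_i^{K[a]}(J,S_0)$ is projective of rank $\beta_i$ and lies in degree $N+i$. Tensoring with $K$ over $S_0$ gives the asserted Betti numbers and degrees for $J$.

The generic fibre of $E_0$ is geometrically reduced, as one sees by specialising $f_1$ and $f_2$ to separable polynomials in $x$ and in $y$. Hence $J$ and $I_{\mathbf d}$ agree over the generic point of $S_0$. Thus $I_{\mathbf d}/J$ is a torsion submodule of a flat $S_0$-module, and it is zero.
\end{proof}

\section{Several solutions and homogeneous systems}\label{sec:forms}
The ideal $\Fitt_{r-1}(B)$ vanishes at the systems with at least $r$ solutions, counted with multiplicity. We treat it by adding one equation and specialising that equation to a constant.

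\begin{prop}\label{prop:higher}
On a chart, every Fitting ideal of $B$ is radical.
\end{prop}
\begin{proof}
We may assume that $1$ is part of a basis of $E$. Let $\tilde R$ and $\tilde I$ be the analogues of $R$ and $I$ for $c+1$ generic elements $g_0,\dots,g_c$. The substitution $g_0=\lambda\cdot1$ presents $R[\lambda]$ as the quotient of $\tilde R$ by $N-1$ variables. By Proposition~\ref{prop:minors}, the image of $\tilde I$ is
\[\Phi=\bigoplus_{i\ge0}\lambda^i\Fitt_i(B).\]
We prove two statements by induction on $N$:
\begin{enumerate}
\item $\Tor_q^{\tilde R}(\tilde R/\tilde I,R[\lambda])=0$ for $q>0$, or equivalently $\tilde I\Lot_{\tilde R}R[\lambda]\cong\Phi$;
\item each $R/\Fitt_i(B)$ is torsion-free over $S$.
\end{enumerate}

On a split chart we have $\tilde I=\tilde I'\otimes_K\tilde I''$, so $\tilde I\Lot_{\tilde R}R[\lambda]\cong\Phi'\Lot_{K[\lambda]}\Phi''$ by induction. The ideals $\Phi'$ and $\Phi''$ are torsion-free, hence flat, over $K[\lambda]$. So this product is a module and embeds in $R[\lambda]$, which gives (1). Next, $\Fitt_i(B)=\sum_{i'+i''=i}\Fitt_{i'}(B')\otimes_K\Fitt_{i''}(B'')$. Hence $R/\Fitt_i(B)$ has a finite filtration with quotients
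\[\frac{\Fitt_{i'}(B')}{\Fitt_{i'-1}(B')}\otimes_K\frac{\Fitt_{i''}(B'')}{\Fitt_{i''-1}(B'')},\qquad i'+i''>i,\]
where $\Fitt_{-1}=0$. These are torsion-free by induction, which gives (2).

So both statements hold outside the punctual locus. The modules in (1) are the homology of a Koszul complex on $\tilde R/\tilde I$. Take its part of degree $i$ in $g_0$ and degree $k$ in $g_1,\dots,g_c$. By Proposition~\ref{prop:flat}, this is a complex of finite projective $S$-modules. It has length at most $\min(i,N-1)$, and its cokernel is $[R/\Fitt_i(B)]_k$. The acyclicity lemma now gives (1) everywhere. For $i\le N-2$ it also shows that the cokernel has no associated prime in the punctual locus, which gives (2). For $i\ge N-1$, the ring $R/\Fitt_i(B)$ is $S$ or zero.

By (2), it remains to check reducedness over the geometric generic point. There, for $i<N$, the ideal $\Fitt_i(B)$ is the sum of all products of $N-i$ distinct ideals $I_P$. This is a square-free monomial ideal.
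\end{proof}

The charts are universal in the following sense. We allow any number $m\ge2$ of variables.

\begin{lemma}\label{lem:model}
Let $A$ be a complete Noetherian local $K$-algebra with residue field $K$. Let
\[D=\prod_PA[[x_1,\dots,x_m]]/(h_{P,1},\dots,h_{P,m+c})\]
be a nonempty product of local rings, finite over $A$, whose closed fibres have embedding dimension at most two. Then $D\cong B\otimes_RA$ for some chart and some homomorphism $R\to A$.
\end{lemma}
\begin{proof}
At each $P$, solve $m-2$ of the equations for $m-2$ of the variables. This reduces us to $m=2$. After a general $K$-linear change of the equations, $h_{P,1},h_{P,2}$ form a regular sequence on the closed fibre. Then $E_P=A[[x,y]]/(h_{P,1},h_{P,2})$ is finite and flat over $A$, and is generated by $x$ and $y$. Translate these schemes to distinct points of $\AA^2$. Their union defines a map $\Spec A\to H_N$, which factors through an open chart. The remaining equations give $c$ elements of $\prod E_P$, and these define $R\to A$.
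\end{proof}

Now let $F_1,\dots,F_n$ be generic forms of positive degrees $d_i$ in $m+1$ variables, with $n=m+c$. Put $d=\max d_i$ and fix $\nu\ge(m+1)d-m$. The \emph{Macaulay matrix} $M_\nu$ represents the map $(q_i)\mapsto\sum q_iF_i$ into the forms of degree $\nu$. It has $\binom{\nu+m}{m}$ rows.

Let $\Omega$ be the open set of systems with finitely many zeros in $\PP^m$. Over $\Omega$ the universal zero scheme is finite, and we denote its sheaf of algebras by $D$. This scheme is open in a vector bundle over $\PP^m$, so it is integral. Hence $\Ann D$ is the restriction of the resultant ideal to $\Omega$. The next lemma is standard.

\begin{lemma}\label{lem:macaulay}
On $\Omega$, the cokernel of $M_\nu$ is locally isomorphic to $D$.
\end{lemma}
\begin{proof}
Work over the local ring of a closed point. Replace each $F_i$ by its monomial multiples of degree $d$, which does not change the cokernel. Then $m$ general linear combinations of the forms give a regular sequence on the closed fibre. The quotient $\Gamma$ of the polynomial ring by these combinations is flat. For $k\ge m(d-1)$, the map $[\Gamma]_k\to H^0(\Proj\Gamma,\cO(k))$ is an isomorphism, since it is a map of free modules that is bijective on the closed fibre. Taking $k=\nu$ and $k=\nu-d$ identifies the cokernel with $H^0(\Spec D,\cO(\nu))$. This is isomorphic to $D$, as $D$ is semilocal.
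\end{proof}

\begin{theorem}\label{thm:forms}
Let $z\in\Omega$ be a system with zero scheme $Z\subset\PP^m$. Assume that
\begin{enumerate}
\item the tangent spaces of $Z$ have dimension at most two, which is automatic for ternary forms;
\item $H^0(\cO_{\PP^m}(d_i))\to H^0(\cO_Z(d_i))$ is surjective for every $i$.
\end{enumerate}
Then for each $r\ge1$, the minors of $M_\nu$ of size $\binom{\nu+m}{m}-r+1$ generate, in the local ring at $z$, the radical ideal of the locus of systems with at least $r$ solutions counted with multiplicity. In particular, the maximal minors generate the resultant ideal at~$z$.
\end{theorem}
\begin{proof}
We may assume that $Z$ is nonempty. Let $A$ be the completed local ring at $z$. By Lemma~\ref{lem:macaulay}, we must show that $A/\Fitt_{r-1}(D)$ is reduced. Put $O=\prod_{P\in Z}\widehat\cO_{\PP^m,P}$, and dehomogenise, so that $z$ gives a vector $F(z)\in O^n$.

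Fix the choices made in the proof of Lemma~\ref{lem:model}. That construction then attaches a homomorphism $R\to A'$ to every deformation of $F(z)$ over a complete local ring $A'$, naturally in $A'$. On first-order deformations it gives a linear map $\delta$ from $O^n$ to the tangent space of $\Spec R$. This map is surjective. Indeed, every deformation of a complete intersection comes from perturbing its two equations, and the other $c$ equations can be perturbed freely.

By (2), the space $O^n$ is spanned by the tuples of forms of degrees $d_i$ together with $(I_ZO)^n$. The latter consists of the vectors $\gamma F(z)$, where $\gamma$ is an $n\times n$ matrix over $O$. We can therefore choose $\gamma_1,\dots,\gamma_b$ such that, for the deformation
\[\Big(1+\sum_l\tau_l\gamma_l\Big)F\quad\text{over}\quad A'=A[[\tau_1,\dots,\tau_b]],\]
the map $\Spec A'\to\Spec R$ is surjective on tangent spaces. Then $A'$ is a power series ring over a completed local ring of $R$. The deformed tuple generates the same ideal as $F$, so $D\otimes A'\cong B\otimes_RA'$. Completion preserves reducedness for algebras of finite type over $K$. So Proposition~\ref{prop:higher} shows that $A'/\Fitt_{r-1}(D)A'$ is reduced, and hence so is $A/\Fitt_{r-1}(D)$.
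\end{proof}

To go beyond hypothesis (2), we need the projective dimension of $R/I$ at every point. The sharp bound uses a theorem of Haiman~\cite[Thm.~2.1]{Ha2}: in characteristic zero, the tensor powers of the tautological bundle on $\Hilb^j(\AA^2)$ have no higher cohomology.

\begin{prop}\label{prop:pd}
Let $\mathfrak q$ be a prime of $R$ at which the fibre of $B$ has length $\ell\ge1$. The projective dimension of $(R/I)_{\mathfrak q}$ is at most $\max\{\ell(c-1)+1,(\ell-1)c\}$. In characteristic zero it is at most $\ell(c-1)+1$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:flat}, $R/I$ is an iterated extension of the $\cB_j[1-j]$ with $j\ge1$. Those with $j>\ell$ vanish at $\mathfrak q$. By duality,
\[\RR\Hom_R(\cB_j[1-j],R)=\RR p_{j*}\cM\,[-j(c-1)-1],\qquad \cM=(\det\cT)^{-1}\otimes\omega_{p_j}.\]
The fibre of $p_j$ over $\mathfrak q$ has dimension at most $j-1$, and it is a point for $j=\ell$. This gives the first bound. For the second, we show that $\cM$ has no higher direct images in characteristic zero.

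Shrink the chart so that $E^\vee\cong E$ and the conormal module of $\Spec E\subset\AA^2_S$ is free. Taking annihilators identifies $G_j$ with $G_{N-j}$, and $\cJ^\vee$ with the tautological bundle $\bar\cT$ of rank $N-j$. Thus $\det\cT\cong\det\bar\cT=:\cD$.

Lift a basis of the conormal module to two polynomials. Then $\Spec E$ is open and closed in their zero scheme. Hence $G_{N-j}$ is open and closed in the zero scheme of the corresponding section of $\bar\cT\oplus\bar\cT$ on $\Hilb^{N-j}(\AA^2)\times\Spec S$. It has the expected codimension by Proposition~\ref{prop:dim}. So its structure sheaf is a direct summand of the Koszul complex, in the derived category. The Hilbert scheme has trivial canonical bundle, so $\omega_{\pi_j}\cong\cD^2$. Since $Y_j$ is cut out by a regular section of $\cT^c$, we get $\omega_{p_j}\cong\cD^{c+2}$ and $\cM\cong\cD^{c+1}$.

Consequently, $\RR p_{j*}\cM$ is a summand of the hypercohomology of a complex on $\Hilb^{N-j}(\AA^2)\times\Spec S$ whose term in degree $-i\le0$ is
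\[\cD^{c-1}\otimes\Lambda^{2(N-j)-i}(\bar\cT\oplus\bar\cT)\otimes\Sym(\bar\cT^c).\]
In characteristic zero, this term is a sum of direct summands of tensor powers of $\bar\cT$. Haiman's theorem finishes the proof.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $A$ be a Cohen--Macaulay $K$-algebra of finite type, and let $D$ be a finite $A$-algebra. Assume that $\Spec D$ is locally cut out by $m+c$ equations in a smooth $A$-scheme of relative dimension $m$, where $c\ge1$, and that its geometric fibres have embedding dimension at most two. Let $X_\ell\subset\Spec A$ be the locus where the fibre has length at least $\ell$. Then $\Fitt_0(D)=\Ann D$ in each of the following cases:
\begin{enumerate}
\item $\codim X_\ell\ge\ell c$ for all $\ell\ge1$;
\item $K$ has characteristic zero, $\codim X_1\ge c$, and $\codim X_\ell\ge\ell(c-1)+2$ for all $\ell\ge2$.
\end{enumerate}
\end{theorem}
\begin{proof}
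After adding variables and equations, we may assume $m\ge2$. Complete $A$ at a closed point of $X_1$, and choose $R\to A$ as in Lemma~\ref{lem:model}. Let $L$ be a finite projective resolution of $R/I$. The cokernel of $L\otimes_RA$ is $A/\Fitt_0(D)$, by Proposition~\ref{prop:minors}.

Let $\mathfrak q$ be a prime of $A$ with fibre of length $\ell$. If $\ell=0$, then $(L\otimes A)_{\mathfrak q}$ is exact. Otherwise it is homotopy equivalent to a free complex whose length is bounded as in Proposition~\ref{prop:pd}. In both cases of the theorem, this bound is at most the depth of $A_{\mathfrak q}$, and it is smaller if $\ell\ge2$. By the acyclicity lemma, $L\otimes A$ is a resolution, and every associated prime of $A/\Fitt_0(D)$ has $\ell=1$. At such a prime $D$ is a cyclic module, so its Fitting ideal and annihilator agree. Hence they agree everywhere.
\end{proof}

\begin{remark}
By passing to graphs, the theorem applies to finite maps of smooth varieties of corank at most two, in any positive codimension $c$. The bound in (2) cannot be lowered. For $t\mapsto(t^2,t^3,0)$ we have $c=2$ and $\codim X_2=3$, and the third coordinate lies in the annihilator but not in the Fitting ideal.
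\end{remark}

For ternary forms, $\Omega$ is the set of systems without a common factor. We can now decide when the Macaulay matrix gives the right equations on all of it.

\begin{theorem}\label{thm:ternary}
Let $K$ have characteristic zero. Consider $n\ge3$ ternary forms of degree $d\ge2$, and let $\nu\ge3d-2$. The maximal minors of $M_\nu$ generate the resultant ideal at every system without a common factor if and only if
\begin{equation}\label{eq:bound}
(n-2)\binom{d-1}{2}\le d^2-2.
\end{equation}
\end{theorem}
\begin{proof}
Put $c=n-2$, and first assume~\eqref{eq:bound}. We verify condition (2) of Theorem~\ref{thm:criterion} on $\Omega$. Let $Z$ be the zero scheme of a system in $\Omega$, of length $\ell\ge1$. Let $I_Z$ be its saturated ideal and $\Gamma$ its homogeneous coordinate ring. Restricting to a line that misses $Z$ gives an Artinian ring $K[x,y]/J$, say with Hilbert function $h_i$. Put $\varepsilon=\sum_{i>d}h_i$, so that $Z$ imposes $\ell-\varepsilon$ conditions on forms of degree $d$.

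We recall the classical shape of $h$. If $V$ is a nonzero space of binary forms of one degree, then $\dim(xV+yV)\ge\dim V+1$. Equality holds only if $V$ consists of all multiples of a single form. Hence $h_i=i+1$ while $J_i=0$, and $h$ does not increase afterwards. Moreover, $J_d$ has no common factor and so has dimension at least two. It follows that
\begin{equation}\label{eq:decrease}
h_{i-1}>h_i\quad\text{whenever $i\ge d$ and $h_i>0$.}
\end{equation}

The family of schemes with this Hilbert function has dimension at most that of the tangent space $[\Hom(I_Z,\Gamma)]_0=[\Ext^1(\Gamma,\Gamma)]_0$ to the graded Hilbert scheme~\cite{HS}. We compute this dimension; compare~\cite{Go}. In degree zero, $\Ext^0(\Gamma,\Gamma)$ has dimension $1$, and $\Ext^2(\Gamma,\Gamma)$ has dimension $\ell$ by local duality. The alternating sum of the Hilbert series of the three Ext modules is $t^{-2}(1-t)h(t)h(1/t)$, where $h(t)=\sum h_it^i$. The dimension is therefore
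\[1+\ell+\sum_{i\ge1}h_i(h_{i-1}-h_{i-2})\ \le\ 1+\ell+\sum_{1\le i\le d}h_i-\sum_{i>d}h_i\ =\ 2(\ell-\varepsilon),\]
where we used~\eqref{eq:decrease}. Each of the $n$ forms satisfies $\ell-\varepsilon$ conditions. So the systems with this Hilbert function have codimension at least $c(\ell-\varepsilon)$.

If $\varepsilon=0$, this is enough. Otherwise we need $\ell-c\varepsilon\ge2$. Put $b=h_{d+1}+2$. By~\eqref{eq:decrease} we have $h_d\ge b-1$, $h_{d-1}\ge b$ and $\varepsilon\le\binom{b-1}2$. Hence $b\le d$, and $h_i\ge\min(i+1,b)$ for $i<d$. Summing gives $\ell-\varepsilon\ge bd-\binom{b-1}2$, and so
\[\ell-c\varepsilon\ \ge\ bd-c\binom{b-1}2.\]
The right side is concave in $b$. It equals $2d$ at $b=2$, and it is at least $2$ at $b=d$ by~\eqref{eq:bound}. This proves the first implication.

Now assume that~\eqref{eq:bound} fails. Extend scalars to an algebraic closure of the field of coefficients of $F_1$ and $F_2$. These forms meet in a set $Z$ of $d^2$ points. With $I_P=(F_3(P),\dots,F_n(P))$, the ideal of minors becomes $\prod_{P\in Z}I_P$ and the resultant ideal becomes $\bigcap_{P\in Z}I_P$. We find a nonzero form of degree $d^2-1$ in the intersection; such a form cannot lie in the product. (For a general study of such products, see~\cite{CT}.)

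For $T\subset Z$, let $\rho(T)$ be the number of conditions that $T$ imposes in degree $d$. We have $\rho(Z)=\binom{d+2}2-2=d^2-\binom{d-1}2$. So $T=Z$ satisfies
\[|T|\ge2,\qquad c\rho(T)\le|T|(c-1)+1.\]
Choose a minimal $T$ with these properties, and put $k=c\rho(T)$. The generators of the $I_P$ with $P\in T$ span $k$ linear forms, which we use as coordinates on $\PP^{k-1}$. Take the tensor product of the Koszul resolutions of these ideals, augmented by its map to $\cO$. Consider a point where the ideals that vanish are indexed by $T'\subsetneq T$. If $T'$ is empty, the complex is exact there. Otherwise it is locally equivalent to a free complex of length $|T'|(c-1)+1$. By minimality this length is at most $c\rho(T')$, hence at most the codimension of the point. By the acyclicity lemma, we obtain a resolution of the product ideal sheaf $\cP$.

The terms of this resolution are $\cO(-|T|-i)^{b_i}$, where
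\[\sum_ib_i(w-1)^i=(1+w+\dots+w^{c-1})^{|T|}.\]
So $\cP(|T|-1)$ has no higher cohomology, and
\[h^0\big(\cP(|T|-1)\big)=\sum_i(-1)^{i+k-1}b_i\binom{i}{k-1}.\]
This is the coefficient of $w^{k-1}$ in the polynomial above. It is positive because $k-1\le|T|(c-1)$. We obtain a nonzero form of degree $|T|-1$ in $\bigcap_{P\in T}I_P$. Multiplying it by one generator of each remaining $I_P$ gives the required form.
\end{proof}

Explicitly, \eqref{eq:bound} holds for all $n$ when $d=2$, for $n\le9$ when $d=3$, for $n\le6$ when $d=4$, for $n\le5$ when $5\le d\le7$, and for $n\le4$ when $d\ge8$.

\section{Final remarks}\label{sec:final}
The flatness in Proposition~\ref{prop:flat} has a consequence that can be stated without elimination.

\begin{corollary}
Let $\bar E$ be the coordinate ring of a finite local complete intersection in $\AA^2$, with basis $b_1,\dots,b_N$. For $k\ge N$, let $b_i^{(j)}\in\bar E^{\otimes k}$ denote $b_i$ placed in the $j$-th factor. The maximal minors of the matrix $(b_i^{(j)})$ generate an ideal whose dimension over $K$ is the number of surjections $\{1,\dots,k\}\to\{1,\dots,N\}$.
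\end{corollary}
\begin{proof}
Take $c=k$, and consider the part of the Fitting ideal that is linear in each $g_j$. By Propositions~\ref{prop:flat} and~\ref{prop:minors}, it has the same dimension at all points of a chart. At a reduced scheme, a basis is given by the monomials $\prod_jg_j(P_j)$ with $j\mapsto P_j$ surjective.

Now choose a functional $\tau$ on $\bar E$ for which $\tau(ab)$ is a perfect pairing. It identifies the multilinear forms in $g_1,\dots,g_k$ with $\bar E^{\otimes k}$. Up to a nonzero constant, the minor with columns $a_1g_1,\dots,a_Ng_N$ is $\det(\tau(b_ia_jg_j))$. This corresponds to $(a_1\otimes\dots\otimes a_N)\det(b_i^{(j)})$. So the multilinear part is the ideal in the statement.
\end{proof}

For $k=N$ and $\bar E=\mathbb C[x,y]/(x^{d_1},y^{d_2})$, this is the rectangular case of Haiman's $n!$ theorem~\cite{Ha1}. Thus already the count of generators in Theorem~\ref{thm:main} contains that case, which is one way to see why two variables are harder than one. For $\bar E=\mathbb C[x]/(x^N)$, the same number is known as the dimension of a generalised coinvariant algebra of Haglund, Rhoades and Shimozono~\cite{HRS}.

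Two problems remain open here. The first is to find the additional generators of the homogeneous resultant ideal, at systems with a common curve and at the systems found in the proof of Theorem~\ref{thm:ternary}. The second is to decide whether hypothesis (1) of Theorem~\ref{thm:forms} is needed. Our proof depends on it, since the dimension estimates of Section~\ref{sec:dim} fail in three variables~\cite{Ia}.

\begin{example}
Take four quadrics, with $f_1=x^2+\cdots$ and $f_2=y^2+\cdots$. The matrix $M$ has size $4\times8$, so it has $70$ maximal minors. By Theorem~\ref{thm:main}, sixteen of them generate the resultant ideal, and its Betti numbers are
\[16,\quad32,\quad24,\quad8,\quad1.\]
At the most degenerate point $f_1=x^2$, $f_2=y^2$, a polynomial with remainder $a+bx+b'y+b''xy$ contributes the block
\[\begin{bmatrix}a&0&0&0\\ b&a&0&0\\ b'&0&a&0\\ b''&b'&b&a\end{bmatrix}.\]
By Proposition~\ref{prop:flat}, the maximal minors of two such blocks still generate an ideal with these Betti numbers, although the four points of $V(f_1,f_2)$ have collided.
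\end{example}

\end{document}
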